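\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,xcolor,enumerate}
\usepackage{thmtools,thm-restate}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\defn}[1]{{\color{green!50!black}\emph{#1}}}
\newcommand{\defs}{\overset{\mathsf{def}}{=}}
\newcommand{\Bub}{\textbf{\textsf{Bub}}}
\newcommand{\Lat}{\mathsf{Lat}}
\newcommand{\Mat}{\mathsf{Mat}}
\newcommand{\lnk}{\mathsf{link}}
\newcommand{\indeg}{\mathsf{in}}
\newcommand{\supp}{\mathsf{supp}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}

\title{Bubble Polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}
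\keywords{bubble lattice, noncrossing bipartite complex, flag polytope, congruence-uniform lattice, $F$-triangle, $H$-triangle, arbor, preorder}
\subjclass[2020]{05E45, 06A07, 52B05}

\begin{document}

\begin{abstract}
McConville and M\"uhle proved that the noncrossing bipartite complex is a shellable sphere, and suspected that it is polytopal. We realize it by an explicit polytope whose dual graph, oriented by a linear functional, is the diagram of the bubble lattice. The construction extends to all directed graphs, where it produces flag polytopes, congruence-uniform lattices and formulas for $F$- and $H$-triangles. For every arbor it yields a polytope, a lattice and an $F$-triangle as predicted by Chapoton. We show that the flag and lattice properties cannot be extended from arbors to all preorders, and we determine the bipartite graphs whose extended $F$-triangle has a flag realization.
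\end{abstract}

\maketitle

\section{Introduction}

Take two words $x_1x_2\cdots x_m$ and $y_1y_2\cdots y_n$ on disjoint alphabets $X$ and $Y$. A \defn{shuffle word} interleaves a subword of the first with a subword of the second. Greene \cite{greene} ordered these words by deleting $x$'s and inserting $y$'s. McConville and M\"uhle \cite{MM1} also allowed a factor $xy$ to become $yx$, and obtained the \defn{bubble lattice} $\Bub(m,n)$.

In \cite{MM2} they showed that the diagram of $\Bub(m,n)$ is the dual graph of the \defn{noncrossing bipartite complex} $\Delta(m,n)$, and that this complex is a pure, thin, shellable sphere. They also computed the $H$-triangle of the lattice and related it to the $F$-triangle of the complex. Their conjecture on the $M$-triangle has since been proved by Ma \cite{ma}. They further suspected that $\Delta(m,n)$ is polytopal \cite[Remark~4.16]{MM2}. Our first result confirms this, and recovers the lattice as well.

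\begin{restatable}{theorem}{bubblepolytope}\label{thm:bubble}
Let $m,n\geq 0$ and $u_0=v_0=0$. The inequalities
\[
u_s+v_t\geq st,\qquad u_s\leq 2mn+1,\qquad v_t\leq 2mn+1\qquad(0\leq s\leq m,\ 0\leq t\leq n)
\]
define a simple $(m+n)$-dimensional polytope whose polar has boundary complex $\Delta(m,n)$. Its graph, oriented by $\sum_s u_s-\sum_t v_t$, is the Hasse diagram of $\Bub(m,n)$.
\end{restatable}

This is one case of a general construction. Let $D=(E,A)$ be a directed graph without loops or parallel arcs, and put $r=|E|$. Given positive arc weights $w$ and a constant $C>2\max w$, the \defn{bubble polytope} is
\begin{equation}\label{eq:polytope}
\Pi(D,w)\defs\bigl\{p\in[0,C]^E\colon p_i-p_j\leq C-w_{ij}\ \text{for all}\ (i,j)\in A\bigr\}.
\end{equation}
We orient its graph by $\sum_i p_i$. The weights are \defn{admissible} if exactly $r$ of the defining inequalities are tight at each vertex. In that case $\Delta(D,w)$ denotes the boundary complex of the polar polytope. A linear order $a_1\prec\cdots\prec a_N$ on $A$ determines the \defn{binary weights} $w_{a_k}=2^{N-k}$, for which we take $C=2^{N+1}$.

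\begin{restatable}{theorem}{bubblelattice}\label{thm:lattice}
For every directed graph $D$ and every linear order on its arcs, the binary weights $w$ are admissible, the complex $\Delta(D,w)$ is flag, and the oriented graph of $\Pi(D,w)$ is the Hasse diagram of a congruence-uniform lattice.
\end{restatable}

The enumerative theorems of \cite{MM2} extend too. Let $\Mat(D,w)$ be the set of faces of $\Delta(D,w)$ that consist of pairwise disjoint arcs of $D$. For such a matching $M$, let $V(M)$ be the set of endpoints of its arcs. The extended triangles $\widetilde H$ and $\widetilde F$ are defined in Section~\ref{sec:enumeration}. We call $D$ \defn{bipartite} if $E=X\uplus Y$ and all arcs lead from $Y$ to $X$.

\begin{restatable}{theorem}{bubbletriangles}\label{thm:triangles}
For every directed graph $D$ with admissible weights $w$,
\[
\widetilde H(q;(t_i))=\sum_{M\in\Mat(D,w)}q^{|M|}\prod_{i\notin V(M)}(1+qt_i).
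\]
If $D$ is bipartite, then moreover
\[
\widetilde F(q;(t_i))=\sum_{M\in\Mat(D,w)}\bigl(q(1+q)\bigr)^{|M|}\prod_{i\notin V(M)}(1+q+t_i)
=q^r\widetilde H\Bigl(\tfrac{q+1}{q};\bigl(\tfrac{t_i+1}{q+1}\bigr)\Bigr).
\]
\end{restatable}

Our main application concerns a preorder $\tau$ on $E$. Let $\Lat(\tau)$ be the set of $b\in\NN^E$ with $\sum_{i\in I}b_i\leq|I|$ for every order ideal $I$, ordered coordinatewise. Write $|b|$ for the sum of the coordinates of $b$ and $s(b)$ for the number of nonzero ones, and put $h(\tau,q)\defs\sum_{b\in\Lat(\tau)}q^{s(b)}$. Athanasiadis and Chapoton \cite{AC} studied this polynomial, and found the $h$-polynomial of $\Delta(m,n)$ among its instances.

The preorder is an \defn{arbor} if its equivalence classes form a rooted tree with the root on top. Chapoton \cite[Introduction]{chapoton} hoped that every arbor has a simple polytope with $h$-polynomial $h(\tau,q)$ whose oriented graph is the diagram of a congruence-uniform lattice. He expected the dual complex to be flag, with a prescribed $F$-triangle and a nonnegative $\Gamma$-triangle. We prove all of this. Let $D_\tau$ have an arc $(i,j)$ whenever $j\leq i$ and $j\neq i$.

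\begin{restatable}{theorem}{bubblepreorder}\label{thm:preorder}
For every preorder $\tau$ there are admissible weights $w$ such that $\Delta(D_\tau,w)$ has $h$-polynomial $h(\tau,q)$, and its $F$-triangle at the vertex $p=0$ is
\[
F^-(q,t)=\sum_{b\in\Lat(\tau)}t^{r-|b|}q^{|b|-s(b)}(1+q)^{s(b)}.
\]
The corresponding $\Gamma$-triangle is nonnegative. If $\tau$ is an arbor, then $w$ can be chosen so that, in addition, $\Delta(D_\tau,w)$ is flag and the oriented graph of $\Pi(D_\tau,w)$ is the Hasse diagram of a congruence-uniform lattice.
\end{restatable}

One would like the last sentence to hold for all preorders, possibly with some other polytope. This is false.

\begin{restatable}{theorem}{bubblecounter}\label{thm:counter}
There is a poset $\tau$ with eight elements such that no flag simplicial sphere has $h$-polynomial $h(\tau,q)$, and no finite semidistributive lattice has $h(\tau,q)$ as the generating polynomial of its elements by number of lower covers.
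\end{restatable}

For the extended $F$-triangle of a bipartite graph we find the exact range: it has a flag realization if and only if the graph is chordal bipartite (Theorem~\ref{thm:chordal}). Chapoton also predicted the invariants of the core label order of the lattice. We do not prove that prediction. Remark~\ref{rem:clo} shows that this order cannot always be a lattice.

Let us describe the closest earlier work. For $n=1$ the bubble lattice is a Hochschild lattice, and Pilaud and Poliakova \cite{PP} realized it by a polytope. Polytopality of $\Delta(m,n)$ alone is close to known results on regular flag triangulations of reflexive polytopes \cite{HMT,OT}. Our polytopes are alcoved \cite{LP}. For binary weights they are $2$-truncated cubes \cite{BV}.

Dai, Hou, Liu, Thawinrak and Wang \cite{DHLTW} identified $h(\tau,q)$ with the $h^*$-polynomial of a root polytope. Together with \cite{BR}, this already leads to some simplicial polytope with that $h$-polynomial. Zhong \cite{zhong} proved that $h(\tau,q)$ is $\gamma$-positive, with a formula equivalent to~\eqref{eq:gamma} below; see also \cite{OT,thawinrak}. The new content of Theorem~\ref{thm:preorder} is therefore the $F$- and $\Gamma$-triangles, flagness and the lattice. It is known that $h(\tau,q)$ can have non-real roots for preorders of size eight \cite{thawinrak}. We recall the poset of Theorem~\ref{thm:counter} being used for that purpose, and claim no priority for it. Non-real roots do not by themselves exclude flag spheres \cite{gal}.

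\section{Preliminaries}

\subsection{Shuffle Words}\label{sec:words}

The complex $\Delta(m,n)$ has two kinds of vertices. The \defn{loops} are the letters of $X\uplus Y$. The \defn{edges} are the pairs $\{x_s,y_t\}$ with $0\leq s\leq m$, $0\leq t\leq n$ and $(s,t)\neq(0,0)$. A set of vertices is a face if none of its loops lies in one of its edges, and it has no two edges $\{x_s,y_{t'}\}$ and $\{x_{s'},y_t\}$ with $s<s'$ and $t<t'$.

We use the following facts from \cite[Section~4.1]{MM2}. The complex is pure of dimension $m+n-1$, each ridge lies in exactly two facets, and the facets are indexed by the shuffle words. The facet of a word contains the loops of its missing letters. It also contains one edge $\{x_s,y_t\}$ for each nonempty prefix, where $s$ and $t$ are the last indices of an $x$ and a $y$ in that prefix (or $0$ if there is none).

Two facets share a ridge exactly when their words form a covering pair of $\Bub(m,n)$. An upward cover is either a \defn{transposition} $xy\mapsto yx$ or a \defn{right indel}. The latter deletes an $x$, or inserts a $y$, that is last or is followed by a letter of its own alphabet.

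\subsection{Simplicial Complexes}

A simplicial complex $\Delta$ is \defn{flag} if its minimal non-faces have two elements. We put $f_\Delta(q)\defs\sum_{\sigma\in\Delta}q^{|\sigma|}$. If $\dim\Delta=d-1$, then $h_\Delta$ is defined by $f_\Delta(q)=(1+q)^dh_\Delta\bigl(q/(1+q)\bigr)$. Thus
\begin{equation}\label{eq:fh}
h_\Delta(q)=\sum_a\gamma_aq^a(1+q)^{d-2a}\iff f_\Delta(q)=\sum_a\gamma_a\bigl(q(1+q)\bigr)^a(1+2q)^{d-2a}.
\end{equation}
Suppose that $\Delta$ is dual to a simple polytope whose graph is oriented by a linear functional. Then $h_\Delta(q)=\sum_pq^{\indeg(p)}$, where $\indeg(p)$ is the in-degree of the vertex $p$ \cite[Section~8.3]{ziegler}.

We need Stanley's local $h$-polynomials. In a subdivision, $\supp(\sigma)$ denotes the smallest original face containing $\sigma$, and $e(\sigma)\defs|\supp(\sigma)|-|\sigma|$.

\begin{theorem}[{\cite[Proposition~2.2, Theorems~3.2 and~3.3]{stanley}}]\label{thm:stanley}
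Let $\Delta'$ be a geometric simplicial subdivision of a pure complex $\Delta$. For $U\in\Delta$ put
\[
\ell_U(q)\defs\sum_{\sigma\in\Delta',\ \supp(\sigma)\subseteq U}(-1)^{|U|-|\sigma|}q^{|U|-e(\sigma)}(q-1)^{e(\sigma)}.
\]
Then $\ell_U(q)=q^{|U|}\ell_U(1/q)$ and $h_{\Delta'}=\sum_{U\in\Delta}\ell_U\,h_{\lnk_\Delta(U)}$.
\end{theorem}

\subsection{Interval Doublings}\label{sec:doubling}

Let $I$ be an interval of a finite lattice $L$. The \defn{doubling} $L[I]$ replaces each $p\in I$ by two elements $p^0,p^1$. Its covering pairs are:
\begin{itemize}
\item $p^0\lessdot p^1$ for $p\in I$;
\item $p^0\lessdot\bar p^0$ and $p^1\lessdot\bar p^1$ for each cover $p\lessdot\bar p$ inside $I$;
\item $z\lessdot p^0$ for each cover $z\lessdot p$, and $p^1\lessdot z$ for each cover $p\lessdot z$, where $p\in I$ and $z\notin I$;
\item the covers of $L$ between elements outside $I$.
\end{itemize}
By Day \cite{day}, $L[I]$ is a lattice. The \defn{congruence-uniform} lattices are those obtained from the one-element lattice by such doublings. They are semidistributive, and they include the Boolean lattices.

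\section{The Bubble Polytope}

\subsection{Definition}

We adjoin a symbol $0$ to $E$ and set $e_0=0\in\RR^E$. The inequalities in~\eqref{eq:polytope} are indexed by the arcs in $A$ together with the arcs $i^+\defs(i,0)$ and $i^-\defs(0,i)$ for $i\in E$. The inequality of $a=(i,j)$ is $\langle\nu_a,p\rangle\leq c_a$, where $\nu_a\defs e_i-e_j$ and
\[
c_{i^+}=C,\qquad c_{i^-}=0,\qquad c_a=C-w_a\quad(a\in A).
\]
All of them are strict at the center of the cube, so $\Pi=\Pi(D,w)$ has dimension $r$.

Let $T(p)$ be the set of inequalities that are tight at $p\in\Pi$. Admissibility says that the normals in each $T(p)$ are linearly independent. In that case $\Pi$ is simple, and the faces of $\Delta=\Delta(D,w)$ are the sets $T(p)$. Their normals span the cones of the normal fan of $\Pi$.

A dependence among the normals in $T(p)$ comes from a cycle, and it forces a signed sum of the corresponding $c_a$ to vanish. Hence $w$ is admissible whenever $C$ and the weights are linearly independent over $\mathbb Q$.

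Call $i\in E$ \defn{high} at $p$ if $p_i>C/2$, and \defn{low} if $p_i<C/2$.

\begin{lemma}\label{lem:tree}
Let $w$ be admissible and let $p$ be a vertex of $\Pi$.
\begin{enumerate}[\rm(i)]
\item $T(p)$ is a spanning tree on $E\cup\{0\}$, and its normals form a basis of $\ZZ^E$. Each $i\in E$ is either high and the tail of all its arcs in $T(p)$, or low and the head of all of them.
\item Root $T(p)$ at $0$. Let $a(i)$ be the arc joining $i$ to its parent, and let $T_i$ consist of $i$ and its descendants. The edge of $\Pi$ obtained by relaxing $a(i)$ leaves $p$ in direction $-\one_{T_i}$ if $i$ is high, and in direction $\one_{T_i}$ if $i$ is low.
\item Every nonempty face of $\Pi$ has a coordinatewise least point.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) A set of $r$ arcs with independent normals is a spanning tree, and the incidence matrix of a tree is unimodular. If $(i,j)\in A$ is tight, then $p_i\geq C-w_{ij}>C/2$ and $p_j\leq w_{ij}<C/2$. The claim for $i^\pm$ is clear.

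(ii) The vector $\one_{T_i}$ is orthogonal to all normals of $T(p)$ except $\nu_{a(i)}$. Its product with $\nu_{a(i)}$ is $1$ if $i$ is high and $-1$ if $i$ is low.

(iii) A face is defined by conditions of the form $p_i-p_j\leq c$, with $p_0=0$. It is therefore closed under coordinatewise minima, and it is compact.
\end{proof}

So all coordinates weakly increase along each oriented edge, and $\indeg(p)$ is the number of high indices of $p$. By (i), each cone of the normal fan lies in a closed orthant.

\subsection{The Noncrossing Bipartite Complex}

Let $D_{m,n}$ have the arcs $(y_t,x_s)$ for $1\leq s\leq m$ and $1\leq t\leq n$. Write $w_{st}$ for their weights and put $w_{s0}=w_{0t}=0$. We assume that
\begin{equation}\label{eq:supermodular}
w_{st}+w_{s't'}>w_{st'}+w_{s't}\qquad(0\leq s<s'\leq m,\ 0\leq t<t'\leq n).
\end{equation}

\begin{proposition}\label{prop:bubble}
Weights satisfying~\eqref{eq:supermodular} are admissible, and $\Delta(D_{m,n},w)\cong\Delta(m,n)$. The oriented graph of $\Pi(D_{m,n},w)$ is the Hasse diagram of $\Bub(m,n)$. The right indels are exactly the edges parallel to a coordinate axis.
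\end{proposition}

\begin{proof}
Put $u_s=p_{x_s}$, $v_t=C-p_{y_t}$ and $u_0=v_0=0$. The polytope is then given by the inequalities $u_s+v_t\geq w_{st}$, which we label by the edges $\{x_s,y_t\}$, and by $u_s\leq C$ and $v_t\leq C$, which we label by the loops.

A tight loop cannot lie in a tight edge, because $C>w_{st}$. If $\{x_s,y_{t'}\}$ and $\{x_{s'},y_t\}$ were tight with $s<s'$ and $t<t'$, then
\[
w_{st'}+w_{s't}=(u_s+v_t)+(u_{s'}+v_{t'})\geq w_{st}+w_{s't'},
\]
contrary to~\eqref{eq:supermodular}. So each $T(p)$ is a face of $\Delta(m,n)$, and it has at most $m+n$ elements. Hence $w$ is admissible and $\Delta(D_{m,n},w)\subseteq\Delta(m,n)$. In both complexes each ridge lies in exactly two facets, and the dual graph of $\Delta(m,n)$ is connected. The two complexes therefore agree.

By Lemma~\ref{lem:tree}, one coordinate suffices to determine the direction of an edge. Deleting $x_s$ raises $p_{x_s}$ to $C$, and inserting $y_t$ raises $p_{y_t}$ from $0$. For a right indel, the inequalities common to both facets do not involve that coordinate, so no other coordinate changes.

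Now transpose $x_sy_t$ after a prefix whose last indices are $s'$ and $t'$. The values $u_{s'}$ and $v_{t'}$ depend only on this prefix. The difference $u_s-u_{s'}$ changes from $w_{st'}-w_{s't'}$ to $w_{st}-w_{s't}$, so $u_s$ increases by~\eqref{eq:supermodular}. Likewise, $v_t-v_{t'}$ decreases from $w_{st}-w_{st'}$ to $w_{s't}-w_{s't'}$. This edge also points upward, and it changes at least two coordinates.
\end{proof}

\bubblepolytope*
\begin{proof}
Apply Proposition~\ref{prop:bubble} with $w_{st}=st$ and $C=2mn+1$.
\end{proof}

\begin{example}
For $m=n=1$ we get a pentagon. The words $x_1$, $x_1y_1$, $y_1x_1$, $y_1$ and the empty word sit at $(u_1,v_1)=(0,3)$, $(0,1)$, $(1,0)$, $(3,0)$ and $(3,3)$.
\end{example}

The binary weights $w_{st}=2^{(s-1)n+t-1}$ also satisfy~\eqref{eq:supermodular}. Thus $\Bub(m,n)$ is one of the lattices constructed next.

\subsection{The Lattice Property}

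The idea is that truncating a suitable face of codimension two doubles an interval.

\bubblelattice*
\begin{proof}
Let $\Pi_k$ be the cube $[0,C]^E$ cut by the inequalities of $a_1,\ldots,a_k$. We prove the three claims for $\Pi_k$ by induction on $k$. The cube $\Pi_0$ gives a cross-polytope and a Boolean lattice.

Let $a_k=(i,j)$, and let $G$ be the face of $\Pi_{k-1}$ on which $p_i=C$ and $p_j=0$. It contains the point whose other coordinates all equal $C/2$, so it is nonempty and has codimension two. The new inequality reads
\[
\lambda(p)\defs(C-p_i)+p_j\geq w_{a_k}.
\]
All constants defining $\Pi_{k-1}$ are multiples of $2w_{a_k}$. By Lemma~\ref{lem:tree}(i), so are the coordinates of its vertices. Thus $\lambda=0$ on $G$, and $\lambda\geq 2w_{a_k}$ at every vertex outside $G$.

It follows that $\Pi_k$ is the truncation of $\Pi_{k-1}$ along $G$. In particular, the weights remain admissible. On the dual complex this operation is the stellar subdivision of the edge $\{i^+,j^-\}$, which preserves flagness (see \cite{BV,gal}).

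Let $L$ be the lattice of $\Pi_{k-1}$, and let $I$ be the vertex set of $G$. The oriented graph of $G$ has a unique source and a unique sink, and every element of $I$ lies on a directed path between them. Conversely, coordinates weakly increase along the order of $L$. So any element of $L$ between this source and this sink has $p_i=C$ and $p_j=0$. Hence $I$ is an interval of $L$.

Each $p\in I$ lies on two edges that leave $G$. The edge relaxing $i^+$ goes down from $p$, and the edge relaxing $j^-$ goes up. The truncation replaces $p$ by a point $p^0$ on the first edge and a point $p^1$ on the second. These are joined by an edge, directed from $p^0$ to $p^1$.

An edge $p\bar p$ of $G$ gives rise to the edges $p^0\bar p^0$ and $p^1\bar p^1$. Each lies in a two-dimensional face of $\Pi_{k-1}$ containing $p\bar p$, on a level line of $\lambda$. It is therefore parallel to $p\bar p$, with the same direction. All other edges are kept or shortened. By Section~\ref{sec:doubling}, the resulting graph is the Hasse diagram of $L[I]$.
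\end{proof}

\subsection{Face Enumeration}\label{sec:enumeration}

In this section $w$ is any admissible weighting. For a vertex $p$, let $J(p)$ be the set of $i\in E$ such that an edge parallel to $e_i$ enters $p$. By Lemma~\ref{lem:tree}, this is the set of high leaves of $T(p)$. We define
\[
\widetilde H(q;(t_i))\defs\sum_pq^{\indeg(p)}\prod_{i\in J(p)}t_i.
\]
For a simplicial complex with a distinguished face $S$, we put
\[
\widetilde F_S(q;(t_z))\defs\sum_\sigma q^{|\sigma\setminus S|}\prod_{z\in\sigma\cap S}t_z,
\]
where $\sigma$ runs over all faces.

If $D$ is bipartite, then $\widetilde F$ refers to the face of \defn{loops}, $S=\{x^+\colon x\in X\}\cup\{y^-\colon y\in Y\}$, which we identify with $E$. By Proposition~\ref{prop:bubble}, these definitions give the extended triangles of \cite{MM2} when $D=D_{m,n}$. For arbitrary $D$, we write $F^-(q,t)$ for $\widetilde F_S$ with $S=\{i^-\colon i\in E\}$ and all $t_z=t$.

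All our formulas come from the following observation.

\begin{lemma}\label{lem:fan}
Consider a complete simplicial fan in $\RR^d$ such that each cone lies in an orthant and each ray has at most two nonzero coordinates. Its $h$-polynomial is $\sum_Mq^{|M|}(1+q)^{d-2|M|}$, where $M$ ranges over the cones whose rays have pairwise disjoint supports of size two.
\end{lemma}

\begin{proof}
The fan subdivides the boundary of the cross-polytope, in which the link of a face $U$ has $h$-polynomial $(1+q)^{d-|U|}$. Let $\sigma$ be a face of the subdivision with $\supp(\sigma)\subseteq U$. Then $|\supp(\sigma)|\leq2|\sigma|$, so $e(\sigma)\leq|U|/2$. Equality holds exactly when $\sigma$ is one of the cones $M$ and has support $U$.

By Theorem~\ref{thm:stanley}, $\ell_U$ has no term of degree below $|U|/2$, and each such $M$ contributes $1$ to the coefficient of $q^{|U|/2}$. By symmetry, $\ell_U$ has no term of degree above $|U|/2$ either. Summing over $U$ proves the claim.
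\end{proof}

Let $I$ be a face of $\Delta$ consisting of arcs of the form $i^\pm$. Its link is a fan in the quotient of $\RR^E$ by the corresponding coordinate axes, and this fan again satisfies the hypotheses of Lemma~\ref{lem:fan}. Say that $M\in\Mat(D,w)$ is \defn{compatible} with $I$ if $V(M)$ contains no index of $I$ and $M\cup I\in\Delta$. Then~\eqref{eq:fh} gives
\[
f_{\lnk(I)}(q)=\sum_{M\text{ compatible with }I}\bigl(q(1+q)\bigr)^{|M|}(1+2q)^{r-|I|-2|M|}.
\]
Now let $S$ be either of the two faces above. Writing $t_z=q+(t_z-q)$ and expanding, we obtain
\begin{equation}\label{eq:F}
\widetilde F_S=\sum_{M\in\Mat(D,w)}\bigl(q(1+q)\bigr)^{|M|}\sum_{\substack{I\subseteq S\\ M\text{ compatible with }I}}(1+2q)^{r-|I|-2|M|}\prod_{z\in I}(t_z-q).
\end{equation}

\bubbletriangles*
\begin{proof}
For $J\subseteq E$, let $D-J$ be the graph induced on $E\setminus J$, with the same weights and the same $C$. Every point of $\Pi(D,w)$ restricts to a point of $\Pi(D-J,w)$. Conversely, extending a point of $\Pi(D-J,w)$ by the value $C/2$ makes all new inequalities strict. So $w$ is admissible for $D-J$, and $\Delta(D-J,w)$ consists of the faces of $\Delta$ that avoid $J$.

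We claim that restriction is a bijection from the vertices $p$ of $\Pi(D,w)$ with $J\subseteq J(p)$ to the vertices of $\Pi(D-J,w)$. Removing the leaves in $J$ from $T(p)$ leaves a spanning tree, so the restriction is a vertex. Conversely, given a vertex of $\Pi(D-J,w)$, put
\[
p_i=\min\bigl(\{C\}\cup\{C-w_{ij}+p_j\colon(i,j)\in A,\ j\notin J\}\bigr)\qquad(i\in J).
\]
Then $p_i>C/2$, so all inequalities with head in $J$ are strict and $p\in\Pi(D,w)$. Each $i\in J$ is the tail of a tight inequality, and of only one by admissibility. Hence $p$ is a vertex with $J\subseteq J(p)$. No other extension has this property, which proves the claim.

Restriction lowers the in-degree by $|J|$. Writing $t_i=1+(t_i-1)$ and using Lemma~\ref{lem:fan}, we get
\begin{align*}
\widetilde H&=\sum_{J\subseteq E}h_{\Delta(D-J,w)}(q)\prod_{i\in J}q(t_i-1)\\
&=\sum_{M\in\Mat(D,w)}q^{|M|}\prod_{i\notin V(M)}\bigl(1+q+q(t_i-1)\bigr).
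\end{align*}
This is the first formula.

Suppose that $D$ is bipartite. Raising a coordinate $p_x$ to $C$, or lowering a coordinate $p_y$ to $0$, keeps a point in $\Pi$. So $M$ is compatible with every set of loops outside $V(M)$. The inner sum in~\eqref{eq:F} is then $\prod_{i\notin V(M)}(1+q+t_i)$. The last equality of the theorem holds term by term.
\end{proof}

In $\Delta(m,n)$ there are $\binom ma\binom na$ matchings of size $a$, so Theorem~\ref{thm:triangles} contains \cite[Theorems~1.1 and~1.3]{MM2}.

Following \cite{gammatriangle}, the \defn{$\Gamma$-triangle} of $F^-$ is the array $(\gamma_{a,c})$ defined by
\[
F^-(q,t)=\sum_{a,c}\gamma_{a,c}\bigl(q(1+q)\bigr)^a(1+q+t)^c(1+2q)^{r-2a-c}.
\]

\begin{proposition}\label{prop:gamma}
For admissible weights on any directed graph, all $\gamma_{a,c}$ are nonnegative.
\end{proposition}

\begin{proof}
For $M\in\Mat(D,w)$, let $p$ be the least point of the corresponding face of $\Pi$. Let $Z(M)$ be the set of $i^-$ with $i\notin V(M)$ and $p_i=0$. Then $M$ is compatible with $I\subseteq\{i^-\colon i\in E\}$ if and only if $I\subseteq Z(M)$. By~\eqref{eq:F}, $\gamma_{a,c}$ counts the matchings with $|M|=a$ and $|Z(M)|=c$.
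\end{proof}

\section{Preorders}

\subsection{Flows}

A \defn{flow} for $z\in\ZZ^E$ is a function $f\colon A\to\NN$, supported on arcs $(i,j)$ with $z_i>0>z_j$, that sends at most $z_i$ units out of each such $i$ and at most $-z_j$ units into each such $j$. Its \defn{size} is $\sum_a f_a$, and its \defn{weight} is $\sum_a f_aw_a$. We assign the unused supply to the arcs $i^+$ and the unused demand to the arcs $j^-$. This gives $z=\sum_af_a\nu_a$ and
\begin{equation}\label{eq:cost}
\sum_af_ac_a=C\sum_{z_i>0}z_i-\sum_{a\in A}f_aw_a.
\end{equation}

Let $w$ be admissible. Then $z$ is a positive combination of the normals of a unique face $\sigma\in\Delta$. By Lemma~\ref{lem:tree}(i), the coefficients come from a flow $f^z$. Choose $p\in\Pi$ with $T(p)=\sigma$. Then $\langle z,p\rangle\leq\sum_af_ac_a$ for every flow $f$ for $z$, with equality for $f^z$. By~\eqref{eq:cost}, $f^z$ has maximum weight.

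We want it to have maximum size as well. Consider the paths
\begin{equation}\label{eq:zigzag}
i_0\to j_0\leftarrow i_1\to j_1\leftarrow\cdots\leftarrow i_k\to j_k
\end{equation}
on distinct vertices such that no $(i_l,j_{l+1})$ is an arc. We call $w$ \defn{augmenting} if, on each such path, the forward arcs have larger total weight than the backward arcs.

\begin{lemma}\label{lem:flow}
Let $w$ be admissible and augmenting. Then $f^z$ has maximum size for every $z\in\ZZ^E$. Moreover, taking tails and heads is a bijection from $\Mat(D,w)$ to the pairs $(K,K')$ of disjoint subsets of $E$ that can be matched perfectly by arcs from $K$ to $K'$.
\end{lemma}

\begin{proof}
If $f^z$ does not have maximum size, take a shortest augmenting path for it. This path has the form~\eqref{eq:zigzag}, because an arc $(i_l,j_{l+1})$ would shorten it. Augmenting along it increases the weight, a contradiction.

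For the second claim, put $z=\one_K-\one_{K'}$. A matching in $\Delta$ from $K$ to $K'$ must be $f^z$, so there is at most one. If the pair can be matched, then $f^z$ has size $|K|$ and is such a matching.
\end{proof}

There are two sources of augmenting weights. Adapting Hoffman's notion \cite{hoffman}, we call an order on $A$ \defn{Monge} if, for all distinct $i,j,i',j'$ such that the arc $(i,j)$ precedes the arcs $(i,j')$ and $(i',j)$, the pair $(i',j')$ is an arc.

\begin{lemma}\label{lem:weights}
Every directed graph has admissible augmenting weights. The binary weights of a Monge order are augmenting.
\end{lemma}

\begin{proof}
Take $C=5$, and choose weights in $(1,1+1/r)$ that are rationally independent together with $C$. They are admissible. They are augmenting because $k+1>k(1+1/r)$ for $k<r$.

For a Monge order, the earliest arc of a path~\eqref{eq:zigzag} cannot be a backward arc $(i_{l+1},j_l)$, since then $(i_l,j_{l+1})$ would be an arc. So it is a forward arc. Its binary weight exceeds that of all later arcs together.
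\end{proof}

\subsection{Lattice Points}

For a vertex $p$, let $b(p)_i$ be the out-degree of $i\in E$ in $T(p)$. Thus $b(p)_i=0$ if $i$ is low, and $b(p)_i$ is one more than the number of children of $i$ if $i$ is high. The next bijection is a variant of Postnikov's correspondence between trees and degree vectors \cite[Section~12]{postnikov}.

\begin{proposition}\label{prop:bijection}
If $w$ is admissible and augmenting for $D_\tau$, then $p\mapsto b(p)$ is a bijection from the vertices of $\Pi(D_\tau,w)$ to $\Lat(\tau)$.
\end{proposition}

\begin{proof}
For each high $i$, the set consisting of $i$ and its children has $b(p)_i$ elements, all below $i$ in $\tau$. These sets are disjoint, so $b(p)\in\Lat(\tau)$.

Write $\nu_i$ for $\nu_{a(i)}$. Comparing coordinates gives
\begin{equation}\label{eq:basis}
b(p)-\one=\sum_{j\text{ low}}\nu_j,\qquad\one=\sum_{i\text{ high}}|T_i|\,\nu_i-\sum_{j\text{ low}}|T_j|\,\nu_j.
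\end{equation}
For $0<\varepsilon<1/r$, the vector $b(p)-\one+\varepsilon\one$ therefore lies in the interior of the normal cone at $p$. This proves injectivity.

Now let $b\in\Lat(\tau)$, let $B$ be its support, and put $z=b-\one$. If $K\subseteq B$ generates the order ideal $I$, then
\[
\sum_{i\in K}z_i\leq\sum_{i\in I\cap B}(b_i-1)\leq|I\setminus B|.
\]
The set $I\setminus B$ consists of the out-neighbors $j$ of $K$ with $z_j=-1$. By Hall's theorem, some flow for $z$ uses all the supply. By Lemma~\ref{lem:flow}, so does $f^z$. In other words, no arc $i^+$ occurs in the expansion of $z$.

Choose a vertex $p$ whose normal cone contains $z+\varepsilon\one$ for arbitrarily small $\varepsilon>0$, and write $z=\sum_i\alpha_i\nu_i$. The $\alpha_i$ are nonnegative integers, and~\eqref{eq:basis} shows that $\alpha_j\geq1$ for every low $j$. For such $j$, the number $-z_j\leq1$ is the sum of the coefficients of all tree arcs at $j$. Hence $\alpha_j=1$, and $\alpha_i=0$ for every child $i$ of $j$. Any remaining high index $i$ has $a(i)=i^+$, so again $\alpha_i=0$. By~\eqref{eq:basis}, $b=b(p)$.
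\end{proof}

\bubblepreorder*
\begin{proof}
Take admissible augmenting weights, as in Lemma~\ref{lem:weights}. Since $\indeg(p)=s(b(p))$, Proposition~\ref{prop:bijection} gives $h_\Delta(q)=h(\tau,q)$.

Every nonempty face of $\Pi$ has a unique top vertex. The faces with top vertex $p$ correspond to the subsets of $T(p)$ that contain $a(j)$ for all low $j$. Put $b=b(p)$. Of these $r-s(b)$ compulsory arcs, exactly $r-|b|$ have tail $0$, that is, have the form $j^-$. None of the $s(b)$ optional arcs has this form. This yields the formula for $F^-$. The $\Gamma$-triangle is nonnegative by Proposition~\ref{prop:gamma}.

Let $\tau$ be an arbor. Order the arcs $(i,j)$ by increasing size of the ideal generated by $i$, breaking ties arbitrarily. Suppose that $(i,j)$ precedes $(i,j')$ and $(i',j)$, where the four elements are distinct. Both $i$ and $i'$ lie above $j$, so they are comparable, and our choice of order gives $i\leq i'$. Then $j'\leq i\leq i'$, so the order is Monge. Its binary weights are augmenting by Lemma~\ref{lem:weights}, and Theorem~\ref{thm:lattice} supplies the remaining claims.
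\end{proof}

Lemmas~\ref{lem:fan} and~\ref{lem:flow} now show that
\begin{equation}\label{eq:gamma}
h(\tau,q)=\sum_{(K,K')}q^{|K|}(1+q)^{r-2|K|},
\end{equation}
where the sum runs over the disjoint pairs that can be matched in $D_\tau$.

\begin{remark}
The poset $\Lat(\tau)$ is an order ideal of $\NN^E$, so its $M$-triangle is
\[
M_\tau(x,y)\defs\sum_{a\leq b}\mu(a,b)x^{|a|}y^{|b|}=\sum_b(xy)^{|b|}(1-1/x)^{s(b)}.
\]
Theorem~\ref{thm:preorder} thus says that $F^-(q,t)=t^rM_\tau(-q,-1/t)$. The substitutions of \cite[Theorem~1.1 and Conjecture~1.2]{MM2} turn this $F$-triangle into $M_\tau\bigl(\frac{1-y}{1-xy},1-xy\bigr)$. This is the transmutation of $M_\tau$ that is asked for in \cite{chapoton}.
\end{remark}

\begin{remark}\label{rem:clo}
The strongest form of Chapoton's hope also asks that the core label order be a lattice with the transmuted $M$-triangle and the same zeta polynomial as $\Lat(\tau)$. No lattice has this zeta polynomial when $\tau$ consists of a root and two leaves.

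Indeed, $\Lat(\tau)$ then has $12$ elements, length $3$, and $13$ chains of length $3$. In a lattice with these data, the comparability graph of the ten proper elements is bipartite, has $13$ edges, and has no $4$-cycle. If its smaller side has $a$ vertices, then the degrees $d$ on the other side satisfy $\sum\binom d2\leq\binom a2$. But for $a=5,4,3,2,1$, convexity bounds this sum below by $11,8,6,5,4$, respectively.

We leave open whether the core label order can always be a poset with the predicted invariants.
\end{remark}

\section{Obstructions to Flagness}

\subsection{Bipartite Graphs}

Let $G$ be a bipartite graph on $E=X\uplus Y$, and let $\mathcal W$ be the family of vertex sets of matchings of $G$. Put
\[
\widetilde F_G\defs\sum_{W\in\mathcal W}\bigl(q(1+q)\bigr)^{|W|/2}\prod_{i\notin W}(1+q+t_i).
\]
For a complete bipartite graph this is the extended $F$-triangle of $\Delta(m,n)$. Direct the edges of $G$ from $Y$ to $X$. By Theorem~\ref{thm:triangles} and Lemmas~\ref{lem:flow} and~\ref{lem:weights}, $\widetilde F_G$ is always the extended $F$-triangle of a simplicial polytope.

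The graph is \defn{chordal bipartite} if it has no induced cycle of length at least six. Ohsugi and Tsuchiya \cite[Theorem~0.2]{OT} showed that this condition governs the flag regular unimodular triangulations of a particular reflexive polytope. The next result concerns arbitrary flag complexes.

\begin{theorem}\label{thm:chordal}
The following are equivalent.
\begin{enumerate}[\rm(i)]
\item $G$ is chordal bipartite.
\item $\widetilde F_G$ is the extended $F$-triangle of a flag complex $\Delta(G,w)$ such that the oriented graph of $\Pi(G,w)$ is the Hasse diagram of a congruence-uniform lattice.
\item $\widetilde F_G=\widetilde F_E$ for some flag complex having $E$ as a face.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume (i). By \cite{HKS}, the rows and columns of the biadjacency matrix of $G$ can be ordered so that it has no submatrix $\bigl(\begin{smallmatrix}1&1\\1&0\end{smallmatrix}\bigr)$. The lexicographic order on the arcs is then Monge. Now (ii) follows from Theorems~\ref{thm:lattice} and~\ref{thm:triangles} together with Lemmas~\ref{lem:flow} and~\ref{lem:weights}. Clearly, (ii) implies (iii).

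Assume (iii). For a face $\sigma$ disjoint from $E$, let $U(\sigma)$ be the set of $i\in E$ that are non-adjacent to some vertex of $\sigma$. By flagness,
\[
\widetilde F_E=\sum_{\sigma\cap E=\emptyset}q^{|\sigma|}\prod_{i\notin U(\sigma)}(1+t_i).
\]
Comparing the coefficients of $\prod_{i\notin U}(1+t_i)$ gives, for each $U\subseteq E$,
\begin{equation}\label{eq:support}
\sum_{U(\sigma)=U}q^{|\sigma|}=\sum_{W\in\mathcal W,\ W\subseteq U}(1+q)^{|W|/2}q^{|U|-|W|/2}.
\end{equation}
The linear terms show that, for each vertex $v\notin E$, the set $U(v)$ is a singleton or an edge of $G$. They also show that each edge $g$ arises from exactly one vertex $v_g$.

The coefficient of $q^{|U|/2}$ on the left of~\eqref{eq:support} therefore counts the perfect matchings $M$ of $G[U]$ for which $\{v_g\colon g\in M\}$ is a face. By the right side, there is exactly one such matching for each $U\in\mathcal W$.

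Suppose that $G$ has an induced cycle of length at least six. Any two disjoint edges $g,g'$ of this cycle form the only perfect matching of their four endpoints, so $v_g$ and $v_{g'}$ are adjacent. By flagness, both perfect matchings of the cycle give faces. This is a contradiction.
\end{proof}

\subsection{An Eight-Element Poset}

Theorem~\ref{thm:chordal} uses all the variables of $\widetilde F_G$. To obtain an obstruction from the $h$-polynomial alone, we use a well-known property of independence polynomials (compare \cite{SS}). We include its proof.

\begin{lemma}\label{lem:monotone}
Let $K$ be a flag complex and put $g_K(\xi)\defs f_K(-\xi)$. If $g_K$ is positive on $[0,\rho]$, then it is weakly decreasing on $[0,\rho]$.
\end{lemma}

\begin{proof}
In a flag complex, the link of a vertex is an induced subcomplex. Since $g_K'=-\sum_vg_{\lnk(v)}$, it suffices to show that $g_L>0$ on $[0,\rho]$ for all induced subcomplexes $L$.

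Suppose not. Let $\xi_0\in(0,\rho]$ be the smallest positive zero of any of these polynomials, say of $g_{L_0}$. All of them are nonnegative at $\xi_0$. For an induced subcomplex $L$ and a vertex $v$ of $L$, we thus have
\[
g_L(\xi_0)=g_{L-v}(\xi_0)-\xi_0\,g_{\lnk_L(v)}(\xi_0)\leq g_{L-v}(\xi_0).
\]
Deleting vertices one at a time yields $g_K(\xi_0)\leq g_{L_0}(\xi_0)=0$, a contradiction.
\end{proof}

\bubblecounter*
\begin{proof}
Let $\tau$ have the elements $x,x_1,x_2,x_3,y,y_1,y_2,y_3$ and the relations
\[
x<y_i,\qquad x_i<y_i,\qquad x_i<y\qquad(i=1,2,3).
\]
Its comparability graph consists of three paths of length three from $x$ to $y$. We count the vertex sets of matchings in this graph, with weight $q^a$ for a matching of size $a$.
\begin{itemize}
\item The sets containing neither $x$ nor $y$ contribute $(1+q)^3$.
\item The sets containing exactly one of them contribute $6q(1+q)^2$.
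\item The sets in which $x$ is matched to $y_i$ and $y$ to $x_j$, with $i\neq j$, contribute $6q^2(1+q)$.
\item The remaining sets consist of $x$, $y$ and a nonempty union of pairs $\{x_i,y_i\}$. They contribute $q\bigl((1+q)^3-1\bigr)$.
\end{itemize}
The total is $\gamma(q)=1+9q+24q^2+16q^3+q^4$. By~\eqref{eq:gamma}, we have $h(\tau,q)=(1+q)^8\gamma\bigl(q/(1+q)^2\bigr)$. The key identity is
\begin{equation}\label{eq:key}
\gamma(-\eta)=(1-\eta)(1-4\eta)^2+\eta^4,
\end{equation}
which shows that $\gamma(-\eta)>0$ for $0\leq\eta\leq1$.

Suppose that $K$ is a flag sphere with $h_K(q)=h(\tau,q)$. The $h$-polynomial of a $(d-1)$-sphere has degree $d$, so $\dim K=7$. Put $\eta=\xi(1-\xi)/(1-2\xi)^2$. This increases from $0$ to $\infty$ as $\xi$ runs through $[0,1/2)$. By~\eqref{eq:fh},
\[
g_K(\xi)=(1-2\xi)^8\gamma(-\eta)=\frac{\gamma(-\eta)}{(1+4\eta)^4}.
\]
This is positive for $0\leq\eta\leq1$. It equals $1/4096$ at $\eta=1/4$ and $1/144$ at $\eta=1/2$, which contradicts Lemma~\ref{lem:monotone}.

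Next, suppose that $h(\tau,q)$ counts the elements of a finite semidistributive lattice by their number of lower covers. This count is the $f$-polynomial of the canonical join complex $K$ of the lattice, and $K$ is flag \cite[Theorem~1 and Lemma~19]{barnard}. Thus
\[
g_K(\xi)=(1-\xi)^8\gamma\bigl(-\xi/(1-\xi)^2\bigr).
\]
For $0\leq\xi\leq1/4$ we have $\xi/(1-\xi)^2\leq4/9$, so $g_K(\xi)>0$. However, \eqref{eq:key} gives
\[
g_K(1/6)<\gamma(-6/25)<\tfrac1{200},\qquad g_K(1/4)=(3/4)^8\gamma(-4/9)>\tfrac1{30}.
\]
This again contradicts Lemma~\ref{lem:monotone}.
\end{proof}

\end{document}
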